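\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fib}{\mathrm{Fib}}\newcommand{\TT}{\mathcal{TT}_3}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}\newcommand{\Aut}{\operatorname{Aut}}

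\title{Classification of composites of simple tensor categories through sieving cycles in fusion graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The composition problem asks which tensor categories can be generated by prescribed subcategories. We solve it for an arbitrary family of simple unitary tensor categories, of which at most one is the Fibonacci category: the composites are exactly the graph products, one for each graph on the family. Without this restriction, we show that the fusion rules are governed by a Coxeter group. The proof attaches to each pair of subcategories a bipartite fusion graph, which is a forest if and only if the pair is free. Shortest cycles are then sieved using positivity and dimensions. Only squares survive, together with one hexagon formed by two Fibonacci categories. We give applications to composites with pointed categories, to subfactors, and to compact quantum groups.
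\end{abstract}

\section{Introduction}

Bisch and Haagerup \cite{BH} studied inclusions $N\subset P\subset M$ whose two steps are prescribed. For $R^H\subset R\subset R\rtimes K$, the standard invariant depends on the group generated by $H$ and $K$ in $\mathrm{Out}(R)$, so there are many possibilities. Two compositions always exist, the tensor product and the free composition of Bisch and Jones \cite{BJ}. Izumi, Morrison and Penneys \cite{IMP} posed the problem for tensor categories: what can $\cC$ and $\cD$ generate, other than $\cC*\cD$ and $\cC\boxtimes\cD$?

The answers known to us concern pointed categories and the Fibonacci category $\Fib$. Liu \cite{Liu}, together with \cite{IMP}, showed that two copies of $\Fib$ have exactly one further composite, called $\TT$. Edie-Michell \cite{EM} studied finite composites of several copies of $\Fib$, and drew attention to the same problem for other categories. Recently He and Liu \cite{HL1} proposed the classification of composites of prescribed tensor categories as a program. They carried it out for copies of $\Fib$, where a Coxeter system appears, and for finite composites of $\Fib$ with pointed categories \cite{HL2}. In this paper we treat all simple categories at once.

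\begin{definition}
A unitary tensor category is \emph{simple} if it is not pointed and its only subcategories are the trivial one and itself. A \emph{composite} of a family $(\cC_i)_{i\in I}$ is a unitary tensor category together with full embeddings of the $\cC_i$, whose images are distinct and generate it. Equivalences of composites are required to respect the embeddings.
\end{definition}

Examples of simple categories are $\Fib$, the representation categories of non-abelian finite simple groups, and those of compact simple Lie groups with trivial centre and of their $q$-deformations for $q>0$. We assume no finiteness, either for the categories or for $I$.

Our approach resembles that of Lu and Liu \cite{LL}. They record the support of the structure constants of a fusion bialgebra in bipartite graphs, and prove that these graphs are forests exactly when an exchange relation holds. They then discard candidate graphs by positivity in the associativity equations, without solving the equations. We do not use their theorems, but both steps have analogues here. The edges of our \textbf{fusion graph} are the simple objects generated by $\cC$ and $\cD$. Its white and black vertices are the cosets of $\cC$ and of $\cD$ (Def.~\ref{def:graph}). It is a forest exactly when $\cC$ and $\cD$ are free (Theorem \ref{thm:forest}), and its cycles turn out to be very restricted.

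\begin{theorem}\label{thm:pair}
Two distinct simple subcategories $\cC,\cD$ of a unitary tensor category fall into exactly one row of the following table.
\begin{center}
\begin{tabular}{lcl}
\toprule
Fusion graph & Girth & Category generated by $\cC$ and $\cD$\\
\midrule
tree & $\infty$ & $\cC*\cD$\\
complete bipartite & $4$ & $\cC\boxtimes\cD$\\
hexagon & $6$ & $\TT$, with $\cC\simeq\cD\simeq\Fib$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

For larger families, one must also exclude relations that involve three or more factors. The following scheme handles both questions.

\subsection*{The classification scheme}

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=10ex]
\item Construct graph products, and show that their fusion rules determine them (Theorems \ref{thm:exist}, \ref{thm:unique}).
\item Turn a shortest unexpected relation into a cycle (Lemma \ref{lem:rotate}).
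\item Reflect the cycle to produce more cycles (Lemma \ref{lem:family}).
\item Sieve cycles of length at least $6$ by dimensions (Proposition \ref{prop:dim}).
\item Turn a cycle of length $4$ into a tensor product (Proposition \ref{prop:square}).
\end{enumerate}

In Step 2, words up to half the length of the shortest relation are simple. This observation goes back to \cite{IMP,Liu}. Step 3 is where positivity enters: for a relation $u\cong v$, every summand of $u\bar u$ must also occur in $v\bar v$. Step 4 is analogous to the Feit--Higman theorem on generalized polygons \cite{FH}, and to the rigidity of quadrilaterals of subfactors found by Grossman and Jones \cite{GJ}. No pentagon equation is solved, apart from those behind the two results quoted in Section \ref{sec:utc}.

Our main result is the following. Reduced words and braid moves are defined in Section \ref{sec:words}.

\begin{theorem}\label{thm:main}
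Let $\cE$ be a composite of simple categories $(\cC_i)_{i\in I}$. Let $m_{ij}\in\{2,3,\infty\}$ be half the girth of the fusion graph of $\cC_i$ and $\cC_j$.
\begin{enumerate}[label=(\arabic*)]
\item The simple objects of $\cE$ are the reduced words for the Coxeter matrix $m$. Two reduced words are isomorphic if and only if they are related by braid moves.
\item Suppose no $m_{ij}$ equals $3$, which holds if at most one $\cC_i$ is $\Fib$. Then $\cE$ is the graph product of the $\cC_i$ over the graph with edges $\{ij: m_{ij}=2\}$. Every graph on $I$ occurs.
\item If $\cE$ is a fusion category, then it is the Deligne product of the factors that are not equivalent to $\Fib$ and the subcategory generated by the remaining factors.
\end{enumerate}
\end{theorem}

Thus $r$ simple categories, at most one of them $\Fib$, have exactly $2^{r(r-1)/2}$ composites. When every factor is $\Fib$, the Coxeter structure in (1) is due to He and Liu \cite{HL1}, and (3) reduces all finite composites to their setting. One case is not fully settled here: for infinite composites containing a hexagon, we determine the fusion rules but not the associators. Arbitrary pointed factors are added in Theorem \ref{thm:pointed}.

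\section{Preliminaries}

\subsection{Unitary tensor categories}\label{sec:utc}

A unitary tensor category is a rigid $C^*$-tensor category with simple unit $\one$, closed under direct sums and subobjects. Subcategories are full, and closed under tensor products, duals, direct sums and subobjects. We write $\langle S\rangle$ for the subcategory generated by $S$. We write $xy$ for $x\otimes y$, $x\prec y$ if $x$ is a summand of $y$, and $[x,y]=\dim\Hom(x,y)$. Frobenius reciprocity reads
\[
[xy,z]=[x,z\bar y]=[y,\bar xz].
\]
The dimension $d$ is additive and multiplicative. For $x\ne0$ we have $d(\bar x)=d(x)\ge1$, with equality to $1$ only if $x$ is invertible. A simple category has no non-trivial invertible object. Distinct simple subcategories have trivial intersection.

Two subcategories $\cA,\cB$ with trivial intersection \emph{commute} if there are unitaries $ba\to ab$, for $a\in\cA$ and $b\in\cB$, that are natural and multiplicative in both variables. We call these unitaries \emph{crossings}. They make the tensor product a unitary tensor functor on $\cA\boxtimes\cB$. It is fully faithful, since $[ab,a'b']=[\overline{a'}a,b'\bar b]=[a,a'][b,b']$.

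A \emph{Fibonacci object} is a simple object $a$ with $aa\cong\one\oplus a$. We quote two results.

\begin{theorem}[Ostrik \cite{Ost}]\label{thm:ostrik}
If a fusion category over $\mathbb C$ has exactly two simple objects $\one$ and $r$, then $r$ is invertible or Fibonacci.
\end{theorem}

\begin{theorem}[Liu \cite{Liu}, with \cite{IMP}]\label{thm:liu}
Let $a,b$ be non-isomorphic Fibonacci objects of a unitary tensor category. Then either the alternating words in $a,b$ are pairwise non-isomorphic simple objects, or $ab\cong ba$, or $\langle a,b\rangle\simeq\TT$. The six simple objects of $\TT$ are $\one,a,b,ab,ba$ and $aba\cong bab$.
\end{theorem}

\subsection{Words}\label{sec:words}

Let $(\cC_i)_{i\in I}$ be unitary tensor categories without non-trivial invertible objects. Let $m$ be a Coxeter matrix on $I$ with off-diagonal entries in $\{2,3,\infty\}$, where $m_{ij}=3$ is allowed only if $\cC_i\simeq\cC_j\simeq\Fib$.

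A \emph{letter} of \emph{colour} $i$ is a non-trivial simple object of $\cC_i$, up to isomorphism. Every letter $x$ has $d(x)>1$, so $x\bar x$ contains a letter. A \emph{braid move} on a word replaces $xy$ by $yx$ when the two colours have $m_{ij}=2$, or $aba$ by $bab$ when they have $m_{ij}=3$. Words related by braid moves are \emph{equivalent}, written $u\sim v$. The word $\bar w$ is obtained by reversing $w$ and dualizing each letter.

A word is \emph{reduced} if its sequence of colours is a reduced expression in the Coxeter group of $m$. The left and right descents of that group element are the \emph{initial} and \emph{terminal} colours of the word. They depend only on the sequence of colours.

Since $\Fib$ has a single letter, braid moves on colours lift to braid moves on words. So the word property and the exchange property of Coxeter groups \cite{BB} give the following facts and their mirror images. Here $x,y$ are letters and $w$ is reduced.
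\begin{enumerate}[label=(W\arabic*)]
\item The word $xw$ is reduced if and only if the colour of $x$ is not initial in $w$. A colour is initial in $w$ if and only if some equivalent word begins with it. Initial colours of a prefix of $w$ are initial in $w$.
\item A non-reduced word is equivalent to a word with two consecutive letters of the same colour.
\item If $j\ne k$ are terminal in $w$, then $w\sim qy$, where $y$ has colour $j$ and $k$ is terminal in $q$.
\item If $xw$ and $wy$ are reduced and the colour of $x$ is initial in $wy$, then the colour of $y$ is terminal in $xw$.
\end{enumerate}

\begin{definition}
Suppose the $\cC_i$ are subcategories of a unitary tensor category $\cE$. The family is \emph{$m$-admissible} if the intersections $\cC_i\cap\cC_j$ are trivial for $i\neq j$, the pairs with $m_{ij}=2$ commute, and the pairs with $m_{ij}=3$ generate $\TT$. It has \emph{normal form} if, moreover, reduced words are simple and inequivalent reduced words are non-isomorphic. A pair is \emph{free} if it has normal form for $m_{12}=\infty$.
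\end{definition}

In an admissible family, equivalent words are isomorphic objects. By (W2) and induction on length, every word is a direct sum of reduced words. Hence, in the presence of normal form, the reduced words exhaust the simple objects of the generated category and determine its fusion rules.

\section{Graph products: evaluation and consistency}

\subsection{Crossings}

A \emph{half-braiding} of an object $Y$ with a subcategory $\cA$ is a natural family of isomorphisms $e_a\colon Ya\to aY$, $a\in\cA$, such that $e_{aa'}=(1\otimes e_{a'})(e_a\otimes1)$.

\begin{lemma}\label{lem:cross}
Let $\cA,\cB$ be subcategories with trivial intersection. Let $x\in\cA$ be a simple object, and put $\cA_0=\langle x\bar x\rangle$.
\begin{enumerate}[label=(\arabic*)]
\item If $Y,Y'\in\cB$ have half-braidings $e,e'$ with $\cA$, then $e'_a(f\otimes1)=(1\otimes f)e_a$ for all $f\colon Y\to Y'$ and all $a\in\cA_0$.
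\item If $\cB$ is generated by self-dual objects that have half-braidings with $\cA$, then $\cA_0$ and $\cB$ commute.
\end{enumerate}
If $\cA$ is a simple category, we can take $\cA_0=\cA$, and an object of $\cB$ has at most one half-braiding with $\cA$.
\end{lemma}

\begin{proof}
(1) For a simple object $a\in\cA$ we have $[aY,aY']=[Y\overline{Y'},\bar aa]=[Y,Y']$. So $\Hom(aY,aY')=1_a\otimes\Hom(Y,Y')$, and we can define $\phi_a(f)$ by
\[
e'_a(f\otimes1)e_a^{-1}=1_a\otimes\phi_a(f).
\]
Multiplicativity gives $e'_{x\bar x}(f\otimes1)e_{x\bar x}^{-1}=1_{x\bar x}\otimes\phi_{\bar x}\phi_x(f)$. Naturality with respect to $\one\to x\bar x$ then gives $\phi_{\bar x}\phi_x(f)=f$. Thus the claim holds for $a=x\bar x$. It passes to tensor powers, sums and summands, and so to all of $\cA_0$.

(2) Equip tensor products of the generators with the product half-braidings, restricted to $\cA_0$. By (1), these are natural with respect to all morphisms of $\cB$. They therefore extend to sums and summands, that is, to all of $\cB$. If $e$ is a half-braiding, so is $(e^*)^{-1}$. Applying (1) to $f=1$ shows that $e_a$ is unitary for $a\in\cA_0$.

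For the last assertion take $x\ne\one$, and apply (1) to $f=1$.
\end{proof}

In particular, the crossings $c_{a,b}\colon ab\to ba$ between two commuting simple subcategories are unique, and $c_{b,a}=c_{a,b}^{-1}$.

\subsection{Construction}

Graph products are due to Green \cite{Green} for groups, and to Caspers and Fima \cite{CF} for operator algebras and quantum groups. We need a version for tensor categories, which we construct by van der Waerden's method of commuting left and right actions.

Let $\Gamma$ be a graph on $I$, and let the $\cC_i$ be simple. Put $m_{ij}=2$ for adjacent vertices and $m_{ij}=\infty$ for other distinct vertices. Let $\cM$ be the semisimple $C^*$-category whose simple objects are the equivalence classes of reduced words.

Each class is uniquely of the form $xw$, where $x\in\Irr(\cC_i)$ is possibly $\one$, and $i$ is not initial in $w$. So $\cM$ is a direct sum of copies of $\cC_i$, indexed by $w$. This makes $\cM$ a left $\cC_i$-module category, with action
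\begin{equation}\label{eq:action}
L_a(xw)=\bigoplus_{x'\in\Irr(\cC_i)}\Hom(x',ax)\otimes x'w,\qquad a\in\cC_i.
\end{equation}
If $i$ and $j$ are adjacent, then $\cM$ is likewise a direct sum of copies of $\cC_i\boxtimes\cC_j$. This gives \emph{flips} $L_aL_b\cong L_bL_a$ for $a\in\cC_i$ and $b\in\cC_j$.

\begin{definition}
The \emph{graph product} $\cG_\Gamma$ is the following $C^*$-tensor category of endofunctors of $\cM$. Its objects are direct sums of composites of the $L_a$. Its morphisms are generated by those of the $\cC_i$, the module constraints, the flips, and their adjoints.
\end{definition}

\begin{theorem}\label{thm:exist}
The category $\cG_\Gamma$ is a composite of the $\cC_i$, and the family is $m$-admissible with normal form.
\end{theorem}

\begin{proof}
Using terminal letters, define right actions $R_b$ for $b\in\cC_k$ in the same way. Let $S$ be a vertex or an edge of $\Gamma$, and put $\cC_S=\boxtimes_{i\in S}\cC_i$.

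From a reduced word, remove the initial letters with colours in $S$, and then the terminal letter of colour $k$ if there is one. Call the result $w_0$. The words with a given $w_0$ span a summand of $\cM$ that is invariant under both $\cC_S$ and $\cC_k$. There are two cases.
\begin{itemize}
\item If $k\in S$ and $k$ is adjacent to every colour of $w_0$, the summand is a copy of $\cC_S$. Here $\cC_k$ acts on its own factor from the right.
\item Otherwise the summand is a copy of $\cC_S\boxtimes\cC_k$, and the two actions use different factors.
\end{itemize}
In both cases we have a $\cC_S$--$\cC_k$-bimodule category with the given one-sided actions. The resulting isomorphism $\beta\colon L_aR_b\to R_bL_a$ does not depend on $S$. Indeed, it is the associator of $\cC_k$ when $a$ and $b$ act on the same factor, and the interchange of two multiplicity spaces otherwise.

By the bimodule axioms, every generating morphism of $\cG_\Gamma$ commutes with $\beta$. Hence so does every morphism $f$, and the component of $f$ at $R_b(w)$ is determined by its component at $w$. Every simple object of $\cM$ is obtained from the empty word by right actions. So $f$ is determined by its component at the empty word.

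For a reduced word $u$, the composite $L_u$ sends the empty word to $u$. Therefore $\mathrm{End}(L_u)=\mathbb C$, and $\Hom(L_u,L_v)=0$ for inequivalent reduced words $u,v$. By (W2), every object is a direct sum of such $L_u$. Duals are inherited from the $\cC_i$, and the flips are crossings. The theorem follows.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\cE$ be a composite of the simple categories $\cC_i$ in which the family is $m$-admissible with normal form, for the matrix $m$ of $\Gamma$. Then $\cE\simeq\cG_\Gamma$ as composites.
\end{theorem}

\begin{proof}
Let $i,j,k$ be pairwise adjacent. By normal form, $\cC_k$ and $\langle\cC_i,\cC_j\rangle$ have trivial intersection. Apply Lemma \ref{lem:cross}(1) to $f=c_{a,b}$, where $a\in\cC_i$ and $b\in\cC_j$. It shows that the crossings satisfy the Yang--Baxter equation.

Any two composites of crossings between the same two reduced words are therefore equal. Indeed, they induce the same permutation, since letters of one colour never cross. They can be brought to the same reduced expression by braid relations and cancellations, and these moves make no new pair of letters cross.

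So each class of reduced words defines a simple object of $\cE$ up to a canonical unitary. This identifies $\cE$ with $\cM$ as a $C^*$-category. Under this identification, left multiplication by $\cC_i$ is the action \eqref{eq:action}.

Let $i,j$ be adjacent, and let $a,x\in\cC_i$ and $b,y\in\cC_j$. By naturality and multiplicativity of crossings, the decompositions of $ab\,xyw$ and of $ba\,xyw$ both pass through $(ax)(by)w$. The first uses $c_{b,x}$, and the second uses $c_{b,a}$ followed by $c_{b,x}$. So crossings act on $\cM$ as the flips.

The morphisms of the $\cC_i$ and the crossings suffice to decompose every word into reduced words. By normal form, they generate all morphisms between words. Hence the faithful tensor functor $Y\mapsto Y\otimes-$ is an equivalence from $\cE$ onto $\cG_\Gamma$.
\end{proof}

In particular, the graph without edges gives the free product \cite{Yam}, and a finite complete graph gives the Deligne product.

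\section{Forest fusion graph}

\begin{definition}\label{def:graph}
Let $\cC,\cD$ be subcategories. Two simple objects $e,e'$ of $\langle\cC,\cD\rangle$ lie in the same \emph{$\cC$-coset} if $e'\prec ex$ for some $x\in\cC$. The \emph{fusion graph} of the pair has the $\cC$-cosets as white vertices and the $\cD$-cosets as black vertices. Each simple object is an edge joining its two cosets.
\end{definition}

\begin{example}\label{ex:graphs}
For $\cC\boxtimes\cD$, a $\cC$-coset and a $\cD$-coset share exactly one simple object, so the graph is complete bipartite. For $\TT$, the cosets of $\langle a\rangle$ are $\{\one,a\}$, $\{b,ba\}$, $\{ab,aba\}$, and symmetrically for $\langle b\rangle$. The graph is a hexagon.
\end{example}

We now show how a failure of normal form produces a cycle. Fix an $m$-admissible family. Its members have no non-trivial invertible objects, but need not be simple.

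If a reduced word $w$ has initial colour $i$, then $w\bar w$ contains a letter of colour $i$. Indeed, $w\sim xw'$ gives $x\bar x\prec w\bar w$. Call $w$ \emph{acyclic} if, conversely, every letter in $w\bar w$ has a colour that is initial in $w$. Words of length at most $1$ are acyclic. Let $n\ge2$ be the least length of a reduced word that is not acyclic, with $n=\infty$ if there is none.

\begin{lemma}\label{lem:simple}
Reduced words of length at most $n$ are simple. Suppose two such words $u,v$ are isomorphic. If both have length less than $n$, or if they have a common initial colour, then $u\sim v$.
\end{lemma}

\begin{proof}
Let $xw$ be reduced of length at most $n$. Then $w$ is acyclic, so $w\bar w$ contains no letter with the colour of $x$. Hence $[xw,xw]=[\bar xx,w\bar w]=[w,w]$, and simplicity follows by induction.

For the second claim we induct on length. If one word is empty, so is the other, by dimensions. Isomorphic acyclic words have the same initial colours. So in either case we may write $u\sim xu'$ and $v\sim x'v'$, where $x,x'$ have the same colour $i$.

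Now $[u',\bar xx'v']=1$, so $u'\cong rv'$ for some simple $r\prec\bar xx'$. If $r$ were a letter, then $u'\overline{u'}$ would contain a letter of colour $i$. This is impossible, because $u'$ is acyclic and $i$ is not initial in it. So $r=\one$, which gives $x=x'$ and $u'\cong v'$. By induction, $u'\sim v'$.
\end{proof}

Thus the family has normal form if $n=\infty$. Assume now that $n<\infty$. A \emph{relation} is a pair $(u,v)$ of inequivalent reduced words of length $n$ with $u\cong v$. By Lemma \ref{lem:simple} and duality, $u$ and $v$ have no common initial colour and no common terminal colour.

\begin{lemma}\label{lem:reflect}
Let $v=qy$ be reduced of length $n$, with last letter $y$. Let $s\prec v\bar v$ be a letter whose colour is not initial in $v$. Then $(sq,qt)$ is a relation for some letter $t\prec y\bar y$. In particular, a relation exists.
\end{lemma}

\begin{proof}
We have
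\[
v\bar v\cong q\bar q\oplus\bigoplus_t qt\bar q,
\]
where $t$ runs over the letters in $y\bar y$ with multiplicity. Since $q$ is acyclic, $s$ does not occur in $q\bar q$. So $[sq,qt]=[s,qt\bar q]\ne0$ for some $t$. Both words are reduced of length $n$, hence simple, hence isomorphic. They are inequivalent, because the colour of $s$ is initial in $sq$ but not in $qt$.
\end{proof}

\begin{definition}
A \emph{cycle} is a sequence of letters $(z_p)$, indexed by $p\in\mathbb Z/2n$, such that $(z_1\cdots z_n,\ \bar z_{2n}\cdots\bar z_{n+1})$ is a relation.
\end{definition}

\begin{lemma}\label{lem:rotate}
Every shift of a cycle is a cycle. No braid move applies to any of the words $z_p\cdots z_{p+n-1}$. For every $p$,
\begin{equation}\label{eq:opposite}
d(z_p)=d(z_{p+n}).
\end{equation}
\end{lemma}

\begin{proof}
Let $(xu',v'y)$ be a relation. The words $u'\bar y$ and $\bar xv'$ are reduced, since the two sides of a relation share no initial or terminal colour. They are isomorphic by Frobenius reciprocity and simplicity. If they were equivalent, the colour of $x$ would be initial in $u'\bar y$. By (W4), the colour of $y$ would then be terminal in $xu'$, which is false. So $(u'\bar y,\bar xv')$ is a relation, and this is the shifted cycle.

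Next we show that in a relation $(u,v)$, the word $v$ has only one terminal colour. Suppose it has two, $j$ and $k$, and write $v\sim qy$ as in (W3). Let $x$ be the first letter of $u$, and choose a letter $s\prec x\bar x\prec u\bar u\cong v\bar v$. Lemma \ref{lem:reflect} gives a relation $(sq,qt)$. But $k$ is terminal in both of its words, a contradiction.

By symmetry and duality, each word in a relation has only one initial colour. If a braid move applied at position $p$, then $z_p\cdots z_{p+n-1}$ would have two. So no braid move applies.

Finally, let $D_p=d(z_p\cdots z_{p+n-1})$. Then $D_p=D_{p+n}$, and $D_pD_{p+n}$ is the product of the dimensions of all $2n$ letters. So $D_p$ does not depend on $p$, and $D_p=D_{p+1}$ gives \eqref{eq:opposite}.
\end{proof}

\begin{theorem}\label{thm:forest}
Let $\cC,\cD$ be subcategories with trivial intersection and without non-trivial invertible objects. They are free if and only if their fusion graph is a forest.
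\end{theorem}

\begin{proof}
Suppose they are free. Then the edges are the alternating words. A word ending in $\cC$ is the unique shortest edge at its black vertex, and symmetrically for $\cD$. So a circuit in the graph could have no longest edge, and the graph is a forest.

Suppose they are not free. Then $n<\infty$ for $m_{12}=\infty$, and there is a cycle $(z_p)$. Put
\[
e_p=z_1\cdots z_p\quad(0\le p\le n),\qquad e_p=\bar z_{2n}\cdots\bar z_{p+1}\quad(n\le p\le2n).
\]
These are simple objects, the two definitions of $e_n$ agree, and $e_0=e_{2n}=\one$. The edges $e_{p-1}$ and $e_p$ have different dimensions, and they meet at a vertex with the colour of $z_p$. Since the colours alternate, we obtain a closed walk without backtracking. So the graph is not a forest.
\end{proof}

\section{Classification of composites}

\subsection{Sieving criteria}

We keep the $m$-admissible family of the previous section, with $n<\infty$. One cycle forces the existence of many others.

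\begin{lemma}\label{lem:family}
Let $(z_p)$ be a cycle, $q=z_2\cdots z_n$, and $\cA=\langle\bar z_1z_1\rangle$. For every letter $r\in\cA$ there is a letter $t$, with the colour of $z_{n+1}$, such that $rq\cong qt$ and
\begin{equation}\label{eq:new}
(r,\ z_2,\dots,z_n,\ \bar t,\ \bar z_n,\dots,\bar z_2)
\end{equation}
is a cycle. If $r\prec\bar z_1z_1$, we may take $t\prec z_{n+1}\bar z_{n+1}$.
\end{lemma}

\begin{proof}
Let $j$ be the colour of $z_{n+1}$. The shifted cycle gives the relation
\begin{equation}\label{eq:shift}
qz_{n+1}\cong\bar z_1\bar z_{2n}\cdots\bar z_{n+2}.
\end{equation}
So Lemma \ref{lem:reflect} applies to $v=qz_{n+1}$ and every letter in $\bar z_1z_1$. This proves the claim for those letters, and shows that $\bar z_1z_1q\cong qT$ for some $T\in\cC_j$.

Hence $(\bar z_1z_1)^\ell q\cong qT^\ell$ for all $\ell$. Any letter $r\in\cA$ occurs in some $(\bar z_1z_1)^\ell$. The object $rq$ is simple, and so is $qt$ for each simple $t\in\cC_j$. Therefore $rq\cong qt$ for some such $t$, and $t\ne\one$ by dimensions. The colour of $r$ is not initial in $qt$, so $(rq,qt)$ is a relation. Its cycle is \eqref{eq:new}.
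\end{proof}

\begin{proposition}[Dimension Criterion]\label{prop:dim}
If $n\ge3$, then there are colours $i,k$ with $m_{ik}=\infty$, and Fibonacci objects $a\in\cC_i$ and $b\in\cC_k$, such that $\langle a,b\rangle\simeq\TT$.
\end{proposition}

\begin{proof}
Take any cycle $(z_p)$, and use the notation of Lemma \ref{lem:family}. In \eqref{eq:new}, the letter opposite to $z_2$ is $\bar z_n$. So \eqref{eq:opposite} gives $d(z_2)=d(z_n)$. Since shifts of cycles are cycles, every cycle satisfies
\[
d(z_p)=d(z_{p+n-2})\quad\text{for all }p.
\]
Apply this with $p=1$ to both $(z_p)$ and \eqref{eq:new}. Since $n\ge3$, both have the letter $z_{n-1}$ in position $n-1$. Hence
\[
d(r)=d(z_{n-1})=d(z_1)\quad\text{for every letter }r\in\cA.
\]
Call this number $\delta$. Decomposing $r\bar r$ gives $\delta^2=1+\kappa\delta$ with $\kappa\in\mathbb Z$. If $r'\ne r$ were another letter of $\cA$, then $r'\bar r$ would give $\delta^2=\kappa'\delta$ with $\kappa'\in\mathbb Z$. Then $\delta>1$ would be an integer dividing $1$, which is absurd. So $\cA$ has a single letter $r$, and $r$ is Fibonacci by Theorem \ref{thm:ostrik}.

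It follows that $\bar z_1z_1\cong\one\oplus r$. So $z_1r$ contains $z_1$, with a complement of dimension $\delta^2-\delta=1$. This complement is an invertible object in the category containing $z_1$, so it is $\one$. Thus $z_1=r$. By shifting, every $z_p$ is a Fibonacci object.

Now Lemma \ref{lem:family} and \eqref{eq:shift} give
\[
z_1z_2\cdots z_n\cong qz_{n+1}\cong z_1z_{2n}\cdots z_{n+2}.
\]
The outer words have a common initial colour, so they are equivalent by Lemma \ref{lem:simple}. They are then equal, by Lemma \ref{lem:rotate}. So $z_2=z_{2n}$, and by shifting, $z_{p+1}=z_{p-1}$ for all $p$.

The cycle therefore alternates between two Fibonacci objects $a,b$, of distinct colours $i,k$. No braid move applies to its halves, so $m_{ik}=\infty$. The two alternating words of length $n$ are isomorphic, while $ab\not\cong ba$ by Lemma \ref{lem:simple}. Theorem \ref{thm:liu} gives $\langle a,b\rangle\simeq\TT$.
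\end{proof}

\begin{proposition}[Square Criterion]\label{prop:square}
If $n=2$, then there are colours $i,k$ with $m_{ik}=\infty$, and non-trivial subcategories of $\cC_i$ and $\cC_k$ that commute.
\end{proposition}

\begin{proof}
Take a cycle, and let $i,k,j$ be the colours of $z_1,z_2,z_3$. Then $k\ne i,j$, and $m_{ik}\ne2$ by Lemma \ref{lem:rotate}. Put $y=z_2$ and $\cA=\langle\bar z_1z_1\rangle$. By Lemma \ref{lem:family}, for each object $r\in\cA$ there are $F(r)\in\cC_j$ and a unitary $c_r\colon ry\to yF(r)$.

The functor $y\otimes-$ is fully faithful on $\cC_j$, because $[yt,yt']=[t\overline{t'},\bar yy]=[t,t']$. So $F$ extends uniquely to a tensor functor for which $c$ is natural and multiplicative. Transposing $c_{\bar r}$ gives natural multiplicative isomorphisms $F(r)\bar y\to\bar yr$. The composite
\[
r\,y\bar y\longrightarrow yF(r)\bar y\longrightarrow y\bar y\,r
\]
is the inverse of a half-braiding of $y\bar y$ with $\cA$.

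Choose a letter $x\in\cA$. By Lemma \ref{lem:cross}(2), the non-trivial subcategories $\langle x\bar x\rangle\subset\cC_i$ and $\langle y\bar y\rangle\subset\cC_k$ commute. The two Fibonacci subcategories of $\TT$ do not commute, so $m_{ik}\ne3$. Thus $m_{ik}=\infty$.
\end{proof}

\subsection{Results}

Lemma \ref{lem:simple} and the two criteria give the following theorem, in which the factors need not be simple.

\begin{theorem}\label{thm:sieve}
Suppose an $m$-admissible family does not have normal form. Then for some $i,k$ with $m_{ik}=\infty$, there are non-trivial subcategories of $\cC_i$ and $\cC_k$ that commute or generate $\TT$. In the latter case both subcategories are equivalent to $\Fib$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Apply Theorem \ref{thm:sieve} to the pair, with $m_{12}=\infty$. By simplicity, either $\cC$ and $\cD$ are free, or they commute, or they are Fibonacci categories generating $\TT$. In the free case, they generate $\cC*\cD$ by Theorem \ref{thm:unique}. Their fusion graph is connected, so it is a tree by Theorem \ref{thm:forest}. The other two graphs are computed in Example \ref{ex:graphs}.
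\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:pair}, the family is $m$-admissible, and the pairs with $m_{ik}=\infty$ are free. So it has normal form by Theorem \ref{thm:sieve}. This proves (1). Part (2) follows from Theorems \ref{thm:exist} and \ref{thm:unique}.

In (3), the set $I$ is finite and no pair is free. So a factor $\cC_i\not\simeq\Fib$ commutes with every other factor. By (1), it has trivial intersection with the subcategory $\cB$ generated by the other factors. Lemma \ref{lem:cross}(2) gives $\cE\simeq\cC_i\boxtimes\cB$. Now induct on $|I|$.
\end{proof}

We next allow invertible generators. Write $\Aut(\cC)$ for the group of isomorphism classes of unitary tensor autoequivalences of $\cC$.

\begin{theorem}\label{thm:pointed}
Let $\cE$ be generated by a pointed subcategory $\mathrm{Vec}_G^\omega$ and by simple subcategories, none equivalent to $\Fib$. Let $(\cC_i)_{i\in I}$ be the distinct $G$-conjugates of these simple subcategories. Then $\cE$ is a crossed product $\cG_\Gamma\rtimes^\omega G$, for a $G$-invariant graph $\Gamma$ on $I$. It is determined by the following data, all choices of which occur:
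\begin{enumerate}[label=(\arabic*)]
\item the pair $(G,\omega)$ and the $G$-graph $\Gamma$;
\item for one vertex $i$ in each orbit, the category $\cC_i$ and a homomorphism from the stabilizer $G_i$ to $\Aut(\cC_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, the $\cC_i$ generate a graph product $\cK\simeq\cG_\Gamma$. It is normalized by $G$ and has no non-trivial invertible object. So the objects $wg$, with $w\in\Irr(\cK)$ and $g\in G$, are the distinct simple objects of $\cE$. Hence $\cE$ is the crossed product for the conjugation action of $G$ on $\cK$, twisted by $\omega$; see \cite{Gal}.

A monoidal automorphism of the identity functor of $\cC_i$ is trivial on $x\bar x$ for every letter $x$, and hence is trivial. The same then holds for $\cK$. So categorical actions of $G$ on $\cK$ are the same as homomorphisms $G\to\Aut(\cK)$.

The morphisms of $\cK$ are generated by those of the $\cC_i$ and by the crossings, which are unique. So an autoequivalence that permutes the factors is determined by its restrictions to them. Conversely, by Theorem \ref{thm:unique}, an automorphism $g$ of $\Gamma$ together with equivalences $\cC_i\to\cC_{gi}$ induces an autoequivalence of $\cK$. Thus the actions are described, orbit by orbit, by the data in (2).
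\end{proof}

\subsection{Subfactors and quantum groups}

\begin{corollary}\label{cor:subfactor}
Let $N\subset P\subset M$ be II$_1$ factors, with both steps irreducible and of finite index. Suppose the categories of $P$--$P$ bimodules generated by the two steps are simple, distinct, and not both equivalent to $\Fib$. Then the standard invariant of $N\subset M$ is the tensor product or the free composition of those of the two steps.
\end{corollary}

\begin{proof}
The standard invariant is determined by the two $Q$-systems $L^2(P)\otimes_NL^2(P)$ and $L^2(M)$, inside the category of $P$--$P$ bimodules that they generate. By Theorem \ref{thm:pair}, this category is the Deligne product or the free product.
\end{proof}

\begin{example}
Let $H,K$ be non-abelian finite simple groups of different orders, acting outerly, with $N\subset N\rtimes H=P=M^K\subset M$. The two categories are $\Rep(H)$ and $\Rep(K)$, so exactly two standard invariants occur. Dualizing both steps gives the inclusions $R^H\subset R\subset R\rtimes K$ of \cite{BH}, where $H$ and $K$ can generate many different groups.
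\end{example}

\begin{corollary}
Let $\mathbb G$ be a compact quantum group. Suppose its Hopf $*$-algebra is generated by distinct Hopf $*$-subalgebras $\mathcal O(\mathbb G_i)$, with every $\Rep(\mathbb G_i)$ simple. Then $\mathbb G$ is monoidally equivalent to a graph product of the $\mathbb G_i$ in the sense of \cite{CF}.
\end{corollary}

\begin{proof}
No $\Rep(\mathbb G_i)$ is $\Fib$, because quantum dimensions of representations never lie strictly between $1$ and $2$. So $\Rep(\mathbb G)\simeq\cG_\Gamma$ for some $\Gamma$. By \cite{CF}, the irreducible representations of the graph product of the $\mathbb G_i$ over $\Gamma$ are the reduced words, up to interchanging letters of adjacent colours. Its representation category is therefore also $\cG_\Gamma$, by Theorem \ref{thm:main}.
\end{proof}

\section{Outlook}

We close with three questions that our method leaves open.

\begin{question}
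Which associators occur for infinite composites that contain both a hexagon and a factor other than $\Fib$?
\end{question}

Theorem \ref{thm:main}(1) fixes the fusion rules. One would like to combine the construction of Section 3 with that of \cite{HL1}.

\begin{question}
What are the composites of a simple category with an arbitrary one?
\end{question}

When there are no invertible objects, Theorem \ref{thm:sieve} identifies the first relation. To continue past it, one needs a version of the sieve for free products with amalgamation, where reduced words need not be simple.

\begin{question}
Which cycles survive when the factors contain invertible objects, as the Haagerup--Izumi categories do?
\end{question}

The Dimension Criterion excludes long cycles because two different letters of a subcategory cannot always have equal dimensions when all its letters do. In a Haagerup--Izumi category, all non-invertible simple objects do have the same dimension. These categories are therefore natural candidates for new exceptional composites.

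\end{document}
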